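\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{nota}{Notation}
\newtheorem{rema}[subsection]{Remark}

\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\Gal}{\mathsf{Gal}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BdR}{\mathsf{B}_{\mathrm{dR},\Delta}}
\newcommand{\ldR}{\mathsf{l}_{\mathrm{dR},\Delta}}
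\newcommand{\Ainf}{\mathsf{A}_{\inf,\Delta}}
\newcommand{\Ddif}{\mathsf{D}_{\mathsf{dif}}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\uj}{{\underline{j}}}
\newcommand{\ul}{{\underline{l}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\cf}{\textit{cf.} }

\title{Multivariable Sen theory without freeness or regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_{K,\Delta}$ be a finite power of the absolute Galois group of a $p$-adic field $K$ with perfect residue field. Brinon, Chiarellotto and Mazzari established Sen theory for the free $\BdR^+$-representations of $G_{K,\Delta}$, and for the $\BdR$-representations that have a stable free lattice. We determine the exact range of this theory. Over $\BdR^+$, a representation descends to the cyclotomic tower if and only if it is finitely presented. Over $\BdR$, every projective representation has a stable projective lattice, and these representations are exactly those that descend to a ring of Laurent polynomials. With two or more variables, both rings have representations of finite type that do not descend.
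\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a complete discretely valued extension $K$ of $\QQ_p$ with perfect residue field, and a finite set $\Delta$ of cardinality $\delta$. Write $G_{K,\Delta}$ for the $\Delta$-th power of the absolute Galois group of $K$. When $K/\QQ_p$ is finite, the $p$-adic representations of this group are described by multivariable $(\varphi,\Gamma)$-modules (\cf \cite{PZ}, \cite{CKZ}). The corresponding period rings $C_\Delta$, $\BdR^+$ and $\BdR$ were introduced by Brinon, Chiarellotto and Mazzari. Their central result \cite[Theorem 5.11]{BCM} extends the work of Sen and Fontaine (\cite{Sen}, \cite{Font04}) along the lines of \cite{AB2}. It says that \emph{free} $\BdR^+$-representations of $G_{K,\Delta}$ are equivalent to free representations of the cyclotomic quotient $\Gamma_{K,\Delta}$ over $\ldR^+=E[\![t_\alpha]\!]_{\alpha\in\Delta}$, where $E=K_{\Delta,\infty}$ is a tensor power of the cyclotomic extension. They deduce an analogue for the $\BdR$-representations that are \emph{regular}, meaning that they have a stable free lattice \cite[Theorem 5.12]{BCM}.

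When $\delta=1$, the ring $\BdR^+$ is a discrete valuation ring, and a stable lattice exists by compactness. When $\delta\geq2$, it is not noetherian and has large stable ideals. A bounded submodule then need not be finitely generated, and the compactness argument breaks down.

In this article we remove both hypotheses. We prove that taking finite vectors gives equivalences of abelian tensor categories
$$\Rep^{\mathsf{fp}}_{\BdR^+}(G_{K,\Delta})\simeq\Rep_{E[t_\alpha]}(\Gamma_{K,\Delta})\simeq\Rep^{\mathsf{fp}}_{\ldR^+}(\Gamma_{K,\Delta}),\qquad
\Rep^{\mathsf{pr}}_{\BdR}(G_{K,\Delta})\simeq\Rep_{E[t_\alpha^{\pm1}]}(\Gamma_{K,\Delta})$$
(theorems \ref{theofp} and \ref{theopr}). Here $\mathsf{fp}$ means finitely presented, $\mathsf{pr}$ means projective, and over the polynomial rings all representations of finite type are allowed. In particular, \emph{every free $\BdR$-representation is regular}, and its differential system has constant coefficients in a suitable basis. For $\delta\geq2$, neither equivalence extends to all representations of finite type (proposition \ref{propsharp} and remark \ref{remasharp}).

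\medskip

Let us situate this among the works that followed \cite{BCM}. Poyeton and Vanni \cite{PV} extend multivariable Sen theory to families of $p$-adic representations, which are free modules with a stable lattice. For finite extensions of $\QQ_p$, they also answer the question of \cite{BCM} on the rank of $\mathsf{D}_{\mathrm{dR}}(V)$. Corollary \ref{corodR} extends their answer, and the differential criterion of \cite{BCM}, to all free $\BdR$-representations. Pokhrel \cite{Pok} works with different period rings, obtained by completing for the spectral seminorm. One question is left open here: we do not know whether every finitely presented $\BdR$-representation is projective.

\medskip

The article is organized as follows. The second section collects notations and Tate's estimates. In the third we show that a stable ideal of finite type of $C_\Delta$ is generated by an idempotent, so that finitely presented $C_\Delta$-representations are projective. In the fourth we deduce the first equivalence by d\'evissage. The fifth section proves the existence of lattices, which is the hardest point. The Tate--Sen method does not apply to a cocycle with poles, because the units of $\BdR$ do not form an open set. We construct instead the resolvent $(\gamma-z)^{-1}$ of an element $\gamma$ of the cyclotomic group, by an iteration of Nash--Moser type on shrinking polydiscs. Each step creates poles of higher order, and an estimate at the generic points of the divisors $t_\beta=0$ shows that they are small enough to be discarded. The residue of the resolvent then plays the role of Tate's normalized trace.

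\begin{rema}
We use the numbering of the arXiv version of \cite{BCM}. Proposition \ref{propsharp} shows that the map $C_\Delta\to\prod C$ of \cite[\S4.16]{BCM} is not injective, contrary to what is stated there. From \cite{BCM} we use only the construction of the rings (\S4.1, up to Corollary 4.11) and Theorem 3.19, which do not rely on this injectivity.
\end{rema}

\section{Notations}

Let $k$ be the residue field of $K$, put $F=\mathsf{W}(k)[1/p]$, and let $C$ be the completion of $\Kbar$, with $|p|=p^{-1}$. For a finite extension $K'/F$, put $K'_n=K'(\mu_{p^n})$ and $K'_\infty=\bigcup K'_n$. Let $L'$ be the completion of $K'_\infty$, and put $H_{K'}=\Gal(\Kbar/K'_\infty)$ and $\Gamma_{K'}=\Gal(K'_\infty/K')$. The cyclotomic character is $\chi$. An index $\Delta$ on a group denotes its $\Delta$-th power. An index $\alpha$ on a group, an element or an operator places it in the factor $\alpha$.

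For a closed subextension $C'$ of $C/F$, let $\OO_{C'_\Delta}$ be the $p$-adically completed $\Delta$-th tensor power of $\OO_{C'}$ over $\mathsf{W}(k)$. We give $C'_\Delta=\OO_{C'_\Delta}[1/p]$ the norm with values in $p^{\ZZ}\cup\{0\}$ whose unit ball is $\OO_{C'_\Delta}$. Put $E_n=K_{n,\Delta}$ and $E=\bigcup E_n$.

\begin{prop}\label{propTate}
(\cf \cite[\S3]{Tate}, \cite[Proposition 4.1.1]{BC}) There is an integer $c_0\geq1$ such that the following holds for every finite extension $K'/F$.
\begin{itemize}
\item[(i)] If $K''/K'$ is finite, the valuation of the different of $K''_n/K'_n$ tends to $0$, and $\Tr(\OO_{K''_\infty})$ contains the maximal ideal of $\OO_{K'_\infty}$.
\item[(ii)] For $n$ large, $\Gamma_{K'_n}\simeq\ZZ_p$ and there is a $K'_n$-linear, $\Gamma_{K'}$-equivariant projector $R_n\colon L'\to K'_n$. If $\gamma$ generates $\Gamma_{K'_n}$, then $\gamma-1$ is invertible on $\Ker(R_n)$. Both $R_n$ and this inverse have norm $\leq p^{c_0}$, and $R_n(x)\to x$ for all $x\in L'$.
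\end{itemize}
\end{prop}

Put $c=2c_0+1$. We call $(K',n)$ \emph{admissible} if $K'/F$ is Galois, $n\geq3c$, and $n$ is large enough for (ii). Let $S$ be a Banach $F$-algebra, and let $\lambda\in S$ be such that $(\lambda-1)/p^c$ is invertible in the unit ball. Treating the image and the kernel of $R_n$ separately, we get
\begin{equation}\label{eqgap}
\gamma-\lambda\text{ is invertible on }L'\hot_FS,\text{ with inverse of norm }\leq p^{2c}.
\end{equation}
Let $N\subset H_F$ be a closed subgroup, $\Delta'\subset\Delta$, and $X$ a Banach $C_\Delta$-module with a continuous, isometric and semi-linear action of $N^{\Delta'}$. Averaging against the elements of trace $1$ given by (i), as in \cite[\S3.2]{Tate}, shows that
\begin{equation}\label{eqalmost}
\mathsf{H}^1(N^{\Delta'},X)=0\quad\text{and}\quad\mathrm{dist}\big(x,X^{N^{\Delta'}}\big)\leq p^{\#\Delta'}\sup_{h\in N^{\Delta'}}\|hx-x\|\quad(x\in X).
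\end{equation}
The invariants of $C_\Delta\hot_FS$ are obtained by replacing $C$ with $C^N$ in the factors indexed by $\Delta'$.

\medskip

We write $B^+=\BdR^+$ and $B=\BdR=B^+[1/t_\Delta]$, where $t_\Delta=\prod t_\alpha$. As usual $q=[\varepsilon]$, $t=\log q$ and $\omega=(q-1)/(q^{1/p}-1)$. By \cite[\S4.1]{BCM}, the kernel of $\theta\colon\Ainf\to\OO_{C_\Delta}$ is generated by the $\omega_\alpha$, and $B^+$ is the completion of $\Ainf[1/p]$ along it. With $\gt=(t_\alpha)_{\alpha\in\Delta}$, it is the inverse limit of the Banach algebras $B^+/\gt^r$. It contains all the $K'_\Delta$, and $\gr B^+=C_\Delta[t_\alpha]_{\alpha\in\Delta}$.

Choose a $\mathsf{W}(k)$-linear section $s\colon\OO_{C_\Delta}\to\Ainf$ of $\theta$. Every element of $B$ is uniquely a series
$$x=\sum_{\uj\in\ZZ^\Delta}s(a_\uj)\,t^\uj\qquad(a_\uj\in C_\Delta)$$
whose exponents are bounded below. The \emph{degree} of a term is $|\uj|=\sum j_\alpha$, and $x$ has \emph{pole order} $\leq i$ if $x\in t_\Delta^{-i}B^+$. The topology of $t_\Delta^{-i}B^+$ is that of convergence of coefficients. The ring $B$ is the strict inductive limit of these spaces, so its compact subsets have bounded pole order.

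\begin{defi}
A \emph{representation} of $G_{K,\Delta}$ over $C_\Delta$, $B^+$ or $B$ is a module of finite type with a semi-linear action whose orbit maps are continuous. The topology is the quotient topology from a free module, and is not assumed Hausdorff. For an $F$-linear representation $X$ of $G_{K,\Delta}$, we let $X^{\fin}$ be the space of \emph{finite vectors}: those that are fixed by $H_{K,\Delta}$ and whose orbit spans a finite dimensional $F$-vector space.
\end{defi}

\section{Finitely presented \texorpdfstring{$C_\Delta$}{C}-representations}

\subsection{Stable ideals}

\begin{prop}\label{propideal}
An ideal of finite type $I\subset C_\Delta$ that is stable under $G_{K,\Delta}$ is generated by an idempotent of $K_\Delta$.
\end{prop}

\begin{proof}
Let $x=(x_1,\dots,x_r)$ be a column of generators, and give $I$ the Banach topology of a quotient of $C_\Delta^r$. Each element of $G_{K,\Delta}$ acts continuously on $I$. If a closed subgroup $N\subset H_K$ is such that $N^\Delta$ fixes $x$, then \eqref{eqalmost}, applied to the kernel of $C_\Delta^r\to I$, gives
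\begin{equation}\label{eqinv}
I^{N^\Delta}=\sum_jC_\Delta^{N^\Delta}x_j.
\end{equation}

$\bullet$ We first show that the action on $I$ is continuous. Let $k_1\subset k$ be a countable perfect subfield that is algebraically closed in $k$, and put $F_1=\mathsf{W}(k_1)[1/p]$. Let $A_1$ be the analogue of $C_\Delta$ for $F_1$, and $N=\Gal(\Kbar/\overline{F}_1F)$. Then $C_\Delta^{N^\Delta}=F\hot_{F_1}A_1$. For $k_1$ large enough, we have $N\subset H_K$ and $x_j\in A_1$. Applying a continuous $F_1$-linear retraction $F\to F_1$ to \eqref{eqinv}, we see that $I_1=\sum A_1x_j$ is stable. It is a separable Banach space on which the metrizable group $G_{K,\Delta}/N^\Delta$ acts.

The orbit map of $x_j$ in $I_1$ has closed graph, because it is continuous with values in $A_1$. It is therefore Borel, and its restriction to some comeagre set $D$ is continuous (\cite[14.12 and 8.38]{Kechris}). If $g_n\to1$, choose $h$ such that $h$ and all the $hg_n$ lie in $D$. Then $hg_nx_j\to hx_j$, so $g_nx_j\to x_j$.

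$\bullet$ By \eqref{eqalmost}, for a large enough finite Galois extension $K'/K$, the $x_j$ are arbitrarily close in $I$ to elements fixed by $H_{K',\Delta}$. These still generate $I$, so we may assume $x_j\in L'_\Delta$. Then $I'=I\cap L'_\Delta$ equals $\sum L'_\Delta x_j$ by \eqref{eqinv}. Fix $\alpha$, let $\gamma$ generate $\Gamma_{K'_n,\alpha}$, and put $R=R_{n,\alpha}$. For $n$ large, the open mapping theorem gives $\gamma(x)=(1+U)x$, for a matrix $U$ over $L'_\Delta$ with $\|U\|\leq p^{-c}$.

We now follow Sen (\cf \cite[Corollaire 3.2.4]{BC}). For a matrix $X$ with $R(X)=0$ and $\|X\|<1$, put $V=R((1+\gamma X)U)$. The map
$$X\mapsto(\gamma-1)^{-1}\big(VX-(1-R)((1+\gamma X)U)\big)$$
is a contraction, and its fixed point satisfies $\gamma(1+X)(1+U)=(1+V)(1+X)$. So $y=(1+X)x$ generates $I'$, and $(\gamma-1)(1-R)y=V(1-R)y$. As $\|V\|<p^{-c_0}$, this forces $y=Ry$. Hence $R(I')\subset I'$.

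$\bullet$ The ideal $I\cap K'_{n,\Delta}$ of $K'_{n,\Delta}$ is stable, so it is generated by an idempotent $\epsilon\in K_\Delta$. This idempotent does not depend on $n$ for $n$ large. By the previous step, $x_j=\lim_n(\prod_\alpha R_{n,\alpha})(x_j)$ lies in $\epsilon C_\Delta$. Thus $I=\epsilon C_\Delta$.
\end{proof}

\begin{coro}\label{coroproj}
A finitely presented $C_\Delta$-module $W$ with a semi-linear action of $G_{K,\Delta}$ is projective. More precisely, $\epsilon W$ is free over $\epsilon C_\Delta$ for each primitive idempotent $\epsilon$ of $K_\Delta$.
\end{coro}

\begin{proof}
The Fitting ideals of $W$ are stable and of finite type. By proposition \ref{propideal}, $\epsilon W$ is projective of constant rank. An idempotent matrix over $C_\Delta$ is close, hence conjugate, to an idempotent matrix over some $K'_\Delta$. As $K'_\Delta$ is a finite product of fields, $\epsilon W$ is free.
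\end{proof}

\subsection{Finite vectors}

Let $\sigma$ generate an open subgroup of $\Gamma_K$ isomorphic to $\ZZ_p$. In a Banach representation, a vector fixed by $H_{K,\Delta}$ is finite if and only if it is killed by a nonzero polynomial in each $\sigma_\alpha$.

\begin{defi}
A Banach representation $X$ of $G_{K,\Delta}$ over $F$ is \emph{decompletable} if $\mathsf{H}^1(H_{K,\Delta},X)=0$ and if, for all nonzero polynomials $Q_\alpha$ over $F$, the Koszul complex of $(Q_\alpha(\sigma_\alpha))_{\alpha\in\Delta}$ on $X^{H_{K,\Delta}}/X^{\fin}$ is exact.
\end{defi}

\begin{lemm}\label{lemmexact}
Let $0\to X'\to X\to X''\to0$ be an exact sequence of Banach representations, with $X'$ and $X''$ decompletable. Then $X$ is decompletable, and the sequence of finite vectors is exact.
\end{lemm}

\begin{proof}
The sequence of $H_{K,\Delta}$-invariants is exact, and $\mathsf{H}^1(H_{K,\Delta},X)=0$. Let $x''\in X''^{\fin}$ be killed by the $Q_\alpha(\sigma_\alpha)$. By exactness in degree $1$ of the Koszul complex for $X'$, it has an invariant lift $x$ such that $Q_\alpha(\sigma_\alpha)x\in X'^{\fin}$ for all $\alpha$. This lift is finite, so the sequence of finite vectors is exact. The sequence of quotients is then exact too, and the first assertion follows.
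\end{proof}

\begin{theo}\label{theoC}
A finitely presented $C_\Delta$-representation $W$ is decompletable. The $E$-module $W^{\fin}$ is projective of finite type, and $C_\Delta\otimes_EW^{\fin}\simeq W$.
\end{theo}

\begin{proof}
The assertions pass to direct summands. By corollary \ref{coroproj}, adding copies of the $\epsilon C_\Delta$ makes $W$ free. By \cite[Theorem 3.19]{BCM}, a free representation is of the form $C_\Delta\otimes_{E_{n_0}}Y$, for some $n_0$ and some free $E_{n_0}$-representation $Y$ of $\Gamma_{K,\Delta}$. The $R_{n,\alpha}$ act on $X_0=W^{H_{K,\Delta}}=C_\Delta^{H_{K,\Delta}}\otimes_{E_{n_0}}Y$ for $n$ large.

We claim that, for $Q\neq0$ and $n$ large, $Q(\sigma_\alpha)$ is bijective on $\Ker(R_{n,\alpha})$. After a finite extension of scalars we may assume $Q(\sigma_\alpha)=\sigma_\alpha-\lambda$. If $|\lambda-1|\geq1$, the claim holds because $(\sigma_\alpha-1)^j\to0$ pointwise. Otherwise $\sigma_\alpha-\lambda$ divides $\gamma-\lambda^{p^a}$, where $\gamma=\sigma_\alpha^{p^a}$ generates $\Gamma_{K_n,\alpha}$. As $n$ grows, $\lambda^{p^a}$ and the action of $\gamma$ on $Y$ tend to $1$, so proposition \ref{propTate} (ii) applies.

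Number $\Delta$, and let $X_j$ be the union over $n$ of the images of $R_{n,1}\cdots R_{n,j}$. By the claim, $Q(\sigma_j)$ is bijective on $X_{j-1}/X_j$. So all the Koszul complexes on $X_0/X_\delta$ are exact. In particular $W^{\fin}=X_\delta=E\otimes_{E_{n_0}}Y$.
\end{proof}

\section{Sen theory for finitely presented \texorpdfstring{$\BdR^+$}{BdR+}-representations}

\subsection{Representations over polynomial rings}

Put $P_n=E_n[t_\alpha]_{\alpha\in\Delta}$, $P=\bigcup P_n$ and $P'=P[1/t_\Delta]$.

\begin{defi}
A \emph{representation} of $\Gamma_{K,\Delta}$ over $E$, $P$ or $P'$ is a module of finite type with a semi-linear action, which is a union of continuous finite dimensional $F$-linear representations. A representation over $\ldR^+$ is a module of finite type $Y$ with a semi-linear action, such that each $Y/\gt^rY$ is a $P$-representation.
\end{defi}

For free modules over $E$ or $\ldR^+$ this is the usual continuity, since $\Gamma_{K,\Delta}$ is topologically finitely generated.

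On a representation $M$ over $E$, $P$ or $P'$, the Lie algebra acts by commuting $E$-linear Sen operators $\nabla_\alpha$, with $\nabla_\alpha(t^\uj x)=t^\uj(\nabla_\alpha+j_\alpha)x$. So $M$ is the direct sum of generalized eigenspaces $M_\mu$, indexed by the closed points $\mu$ of the affine space $\mathbf{A}_F^\Delta$. The \emph{weights} of $M$ are the $\mu$ with $M_\mu\neq0$. Note that $\ZZ^\Delta$ acts freely on closed points by translation. If $M$ is generated by a stable finite dimensional subspace $V$, then $M_\mu$ is a finite sum of modules $Et^\uj V_{\mu-\uj}$. Hence $M_\mu$ is of finite type over $E$, and in the case of $P$,
\begin{equation}\label{eqweights}
(\gt^rM)_\mu=0\text{ for }r\text{ large in terms of }\mu\text{ and of the weights of }V.
\end{equation}

\begin{lemm}\label{lemmnoeth}
A stable submodule of a $P$-representation is of finite type. Every $P$-representation is of the form $P\otimes_{P_n}M_0$, with $M_0$ of finite type over $P_n$. In particular $E$-representations are projective, and they are free if their rank is constant.
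\end{lemm}

\begin{proof}
Let $V$ be finite dimensional and $N\subset P\otimes_FV$ a stable submodule. As $P_n$ is noetherian, it is enough to show that $N$ is generated by $N\cap(P_n\otimes_FV)$ for some $n$. For $n$ large, the eigenvalues of a generator $\gamma$ of $\Gamma_{K_n,\alpha}$ on $F[t_\beta]_{\beta\in\Delta}\otimes_FV$ are congruent to $1$ modulo $p^2$. On $\Ker(R_{n,\alpha})\cap E$ they are roots of unity other than $1$. So $R_{n,\alpha}\otimes1$ is a spectral projector of $\gamma$, and it preserves $N$. The same holds for the product $R$ of these projectors. Finally, any $x\in N$ equals $\sum\xi_jR(\xi_j^*x)$, for suitable dual bases $(\xi_j)$, $(\xi_j^*)$ of some $E_{n'}$ over $E_n$.
\end{proof}

\begin{lemm}\label{lemmflat}
Let $A$ be $B^+$ or $\ldR^+$. Then $A$ is flat over $P$. For every $P$-representation $M$, the module $A\otimes_PM$ is finitely presented, and $\gt$-adically separated and complete.
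\end{lemm}

\begin{proof}
The module $A/\gt^r$ is free over $F[t_\alpha]_{\alpha\in\Delta}/\gt^r$, hence flat over the \'etale extension $P_n/\gt^r$. By \cite[Tag 0912]{Stacks}, $A$ is flat over the noetherian ring $P_n$, and $A\otimes_{P_n}M_0=\varprojlim(A/\gt^r)\otimes_{P_n}M_0$ for $M_0$ of finite type. We conclude by lemma \ref{lemmnoeth}.
\end{proof}

\subsection{Descent}

\begin{prop}\label{proptors}
Let $W$ be a finitely presented $B^+$-representation, and $W_r=W/\gt^rW$. Then $W_r$ is a decompletable Banach representation, $W_r^{\fin}$ is a $P$-representation, and $B^+\otimes_PW_r^{\fin}\simeq W_r$.
\end{prop}

\begin{proof}
Choose a surjection $(B^+)^a\to W$, and let $N_r$ be the kernel of $(B^+)^a\to W_r$. It is of finite type. We show by induction that $\gr^rW=N_r/N_{r+1}$ is projective over $C_\Delta$. If this holds in degrees $<r$, the Koszul complex of the $t_\alpha$ shows that $W_r$ has a resolution by projective $B^+$-modules of finite type. Then $N_r$ is finitely presented by Schanuel's lemma. So is $N_r/N_{r+1}$, and corollary \ref{coroproj} applies.

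Let $N$ be the kernel of $(B^+/\gt^r)^a\to W_r$, with the induced filtration. For $j<r$ we can now write $\gr^j(B^+)^a=\gr^jN\oplus S_j$, with both summands projective of finite type. Lifting generators and using $s$, we get continuous $F$-linear lifts $\gr^jN\to N$ and $S_j\to(B^+/\gt^r)^a$. Their sum is a continuous bijection between Banach spaces, and it maps $\bigoplus\gr^jN$ onto $N$. So $N$ is closed and $W_r$ is a Banach space.

By the open mapping theorem, the subquotients $\gr^jW$ carry their natural topology, so they are $C_\Delta$-representations. The remaining assertions follow by d\'evissage from theorem \ref{theoC} and lemmas \ref{lemmexact} and \ref{lemmflat}.
\end{proof}

\begin{theo}\label{theofp}
Extension of scalars gives exact equivalences of tensor categories
$$\Rep^{\mathsf{fp}}_{\ldR^+}(\Gamma_{K,\Delta})\xleftarrow{\ \sim\ }\Rep_P(\Gamma_{K,\Delta})\xrightarrow{\ \sim\ }\Rep^{\mathsf{fp}}_{\BdR^+}(G_{K,\Delta}),$$
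with quasi-inverses $W\mapsto W^{\fin}$. These categories are abelian.
\end{theo}

\begin{proof}
Let $A$ be as in lemma \ref{lemmflat}. In both cases $A\otimes_P(W/\gt^rW)^{\fin}\simeq W/\gt^rW$ for $W$ finitely presented, by proposition \ref{proptors} or by definition.

Let $M$ be a $P$-representation. Suppose first that it is killed by a power of $\gt$. On such representations the functor $A\otimes_P-$ is exact and faithful, and it turns $M\to(A\otimes_PM)^{\fin}$ into an isomorphism. So this map is an isomorphism. In general, a finite vector of $A\otimes_PM$ lies in $\varprojlim M/\gt^rM$, by lemma \ref{lemmflat}. It involves finitely many weights, so it lies in $M$ by \eqref{eqweights}. Thus $(A\otimes_PM)^{\fin}=M$, and the functor is fully faithful.

Let $W$ be finitely presented over $A$, and put $M_r=(W/\gt^rW)^{\fin}$. By full faithfulness, $M_{r+1}/\gt^rM_{r+1}=M_r$. Each $M_r$ is generated by its components of those weights that occur in $M_1$. By \eqref{eqweights}, the system $((M_r)_\mu)_r$ is therefore eventually constant for each $\mu$. Let $M$ be the direct sum over $\mu$ of the limits. Arguing weight by weight, we see that $M/\gt^rM=M_r$ and that $M$ is generated by finitely many of the $M_\mu$. So $M$ is a $P$-representation, and $\widehat W:=\varprojlim W/\gt^rW$ is isomorphic to $A\otimes_PM$.

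The map $W\to\widehat W$ is surjective by Nakayama's lemma. Its kernel $N$ is of finite type, as $\widehat W$ is finitely presented. Write $M=P\otimes_{P_n}M_0$. The inverse system $(N/\gt^rN)_r$ is a quotient of
$$\Tor_1^A(\widehat W,A/\gt^r)=A\otimes_{P_n}\Tor_1^{P_n}(M_0,P_n/\gt^r),$$
which is pro-zero by the Artin--Rees lemma. Hence $N=\gt N$, and $N=0$. The last assertion follows from lemma \ref{lemmnoeth}.
\end{proof}

The composite functor is $W\mapsto\varprojlim(W/\gt^rW)^{\fin}$. On free representations it is the functor of \cite[Theorem 5.11]{BCM}.

\subsection{Representations of finite type}

For $g\in G_{F,\Delta}$, let $\pi_g\colon C_\Delta\to C$ send $\otimes x_\alpha$ to $\prod g_\alpha(x_\alpha)$. The intersection $J$ of the kernels of the $\pi_g$ is a closed stable ideal.

\begin{prop}\label{propsharp}
If $\delta\geq2$, the cyclic Banach representation $C_\Delta/J$ is not finitely presented. In particular $J\neq0$, and $C_\Delta/J$ does not descend to $\ldR^+$.
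\end{prop}

\begin{proof}
By a theorem of Fresnel and de Mathan \cite{FdM}, every continuous function $\ZZ_p\to\mathbf{C}_p$ is of the form $x\mapsto\sum_{\zeta\in\mu_{p^\infty}}a_\zeta\zeta^x$ with $a_\zeta\to0$. Apply this to the function $x\mapsto x$, and put $y=\sum a_\zeta\otimes\zeta\otimes1\otimes\dots\otimes1$. Then $\pi_g(y)=\chi(g_2)/\chi(g_1)$. So $y$ gives a nonzero finite vector of $C_\Delta/J$, of weight $(-1,1,0,\dots,0)$. If $C_\Delta/J$ were finitely presented, $(C_\Delta/J)^{\fin}$ would be a quotient of $E$ by theorem \ref{theofp}, and its only weight would be $0$. For the last assertion, a representation killed by $\gt$ that descends to $\ldR^+$ descends to $E$, so it is projective.
\end{proof}

\section{Sen theory for projective \texorpdfstring{$\BdR$}{BdR}-representations}

Until theorem \ref{theopr} we assume $K=F$, and we put $G=G_{F,\Delta}$ and $H=H_{F,\Delta}$.

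\subsection{Gauss norms}

For an integer $m\geq2$ and $x=\sum s(a_\uj)t^\uj\in B$, put
$$\|x\|_m=\sup_\uj\|a_\uj\|\,p^{-m|\uj|}\in[0,\infty].$$
In one variable, norms of this kind define the convergent de Rham period ring (\cf \cite{GW}).

\begin{lemm}\label{lemmGauss}
The elements of $\Ainf$ satisfy $\|x\|_2\leq1$. Consequently $\|\cdot\|_m$ is submultiplicative, $G$-invariant and independent of $s$. Moreover, on $\OO_{C_\Delta}$ the map $s$ is multiplicative and equivariant up to errors $x$ with $\|x\|_m\leq p^{2-m}$.
\end{lemm}

\begin{proof}
Put $A=\mathsf{W}(\OO_{C^\flat})$ and $u=t/p^2$. We have $\omega=p+(q^{1/p}-1)y$ with $y\in A$. Multiplying by $\omega/p^2$ gives
$$\omega/p=(\omega/p)^2-y(q-1)/p^2.$$
Now $(q-1)/p^2=(\exp(p^2u)-1)/p^2$ lies in $u\ZZ_p[\![u]\!]$. Iterating, we see that $\omega/p$ lies in the image of $uA[\![u]\!]$. So any $x\in\Ainf$ lies in $s(\theta x)+\sum_\alpha u_\alpha\Ainf[\![u_\beta]\!]_{\beta\in\Delta}$, and we conclude by induction on the degree.
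\end{proof}

If $N\subset H_F$ is closed, $C^N$ is perfectoid. So $s$ can be chosen to map $N^\Delta$-invariants to $N^\Delta$-invariants.

\begin{lemm}\label{lemmmeasure}
Let $N$ be a closed normal subgroup of $H_{K'}$ such that $H'=H_{K'}/N$ is metrizable. There is a finitely additive function $\mu$ on the compact open subsets of $H'$, with values in $(\mathsf{B}_{\mathrm{dR}}^+)^N$, such that $\mu(H')=1$, $\mu(hU)=h\mu(U)$ and $\|\mu(U)\|_2\leq p$.
\end{lemm}

\begin{proof}
Let $H'=H_0\supset H_1\supset\cdots$ be a basis of open normal subgroups. By proposition \ref{propTate} (i), there is $y_j\in\mathsf{W}(\OO_{C^\flat})^N$, fixed by $H_{j+1}$, such that $z_j=\Tr_{H_j/H_{j+1}}(y_j)$ satisfies $v_p(\theta z_j)\leq2^{-j-1}$. The product $z_0\cdots z_{j-1}$ divides an element $p+\omega y=p(1+y\omega/p)$, so its inverse has norm $\leq p$. Put $\mu(hH_j)=h\big(y_0\cdots y_{j-1}/(z_0\cdots z_{j-1})\big)$.
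\end{proof}

\subsection{The generic points of a polar divisor}

Fix $\beta\in\Delta$ and $m\geq3c+\delta+3$, and from now on put $u_\alpha=t_\alpha/p^m$. Let $B_m\subset B^+$ be the Banach algebra of the series $\sum s(a_\uj)u^\uj$ with $a_\uj\to0$. Let $Z$ be a variable fixed by $G$, and $\cG$ the completion of $F(Z,u_\alpha;\alpha\neq\beta)$ for the Gauss norm. Put
$$\cF=(B_m/u_\beta B_m)\hot_{F\langle u_\alpha;\,\alpha\neq\beta\rangle}\cG.$$
The group $G$ acts on $\cF$ continuously and isometrically. Through $s$, the space $\cF$ is isometric to $C_\Delta\hot_F\cG$. On unit balls modulo $p^{m-2}$, this isometry respects products and the action of $G$. Let $X$ be the Berkovich spectrum of $\cF$, and put $|y|_X=\sup_{x\in X}|y(x)|$.

The next result is a quantitative form of the fact that period rings are preperfectoid. It is the place where the multiplication of $B^+$, and not only that of $\gr B^+$, is used.

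\begin{prop}\label{propgeneric}
\begin{itemize}
\item[(i)] We have $\|y\|\leq p^{2\delta m}|y|_X$ for all $y\in\cF$.
\item[(ii)] The group $G$ acts transitively on $X$.
\item[(iii)] For $y\in\cF$ and $\lambda>0$, the set $\{|y|\geq\lambda\}$ is open and closed in $X$.
\end{itemize}
\end{prop}

\begin{proof}
$\bullet$ We first describe $\cF^H$. In this step $\alpha$ runs over $\Delta\setminus\{\beta\}$. The factor $\beta$ maps $L=\widehat{F_\infty}$ to $\cF$, and $\cG_L=L\hot_F\cG$ is a valued field with residue field $k(Z,u_\alpha)$. By \eqref{eqalmost} in $C_\Delta\hot_F\cG$, an element of $\cF^H$ of norm $1$ is congruent modulo $p$ to an element of $\cG_L[q_\alpha^{1/p^\infty}]$. So this subring is dense in $\cF^H$.

Let $m'=m-1$ if $p$ is odd and $m'=m-2$ if $p=2$. Put $Y_\alpha=\exp(t_\alpha/p^{m'})\in\cG$. Then $\zeta_\alpha=q_\alpha^{1/p^{m'}}Y_\alpha^{-1}$ is a root of the $p^{m'}$-th cyclotomic polynomial, of norm $\leq1$. To each family $(\zeta'_\alpha)$ of primitive $p^{m'}$-th roots of unity in $L$, attach the idempotent
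$$\epsilon=\prod_\alpha p^{-m'}\sum_{0\leq j<p^{m'}}(\zeta_\alpha/\zeta'_\alpha)^j.$$
These idempotents have sum $1$ and norm $\leq p^{(\delta-1)m}$, and $G$ permutes them transitively. Fix one of them, and compatible $p$-power roots of the $\zeta'_\alpha$. In $\epsilon\cF$, the elements $Y_\alpha^a:=q_\alpha^{a/p^{m'}}(\zeta'_\alpha)^{-a}$ are compatible fractional powers of $Y_\alpha$. For $y$ in the dense subring, we can write $\epsilon y=\epsilon\sum c_aY^a$, with $c_a\in\cG_L$ and multi-exponents $a$ with entries in $\ZZ[1/p]\cap[0,1)$.

Let $x\in X$ satisfy $\epsilon(x)=1$. We claim that $|y(x)|\geq p^{-2(\delta-1)}\max|c_a|$. In the residue field of $x$, define $v_\alpha$ by $Y_\alpha=1+pv_\alpha$ if $p$ is odd, and by $Y_\alpha^{1/2}=1+2v_\alpha$ if $p=2$. In the first case $v_\alpha\in\cG$ and $v_\alpha\equiv u_\alpha$. In the second case $v_\alpha^2+v_\alpha\equiv u_\alpha$, so the square-free monomials in the $v_\alpha$ form an orthonormal basis of $\cG_1=\cG_L(v_\alpha)$ over $\cG_L$. In both cases $\cG_1$ has residue field $k(Z,v_\alpha)$.

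The element $\varpi_\alpha=(1+pv_\alpha)^{1/p^j}-1$ satisfies $\varpi_\alpha^{p^j}\equiv pv_\alpha$ modulo $p\varpi_\alpha$. After division by an element of $L$, it reduces to a $p^j$-th root of $v_\alpha$. Hence the monomials in the $\varpi_\alpha$ with exponents $<p^j$ are orthogonal over $\cG_1$, and have absolute value $\geq p^{1-\delta}$. They span the same $\ZZ$-module as the monomials in the $1+\varpi_\alpha$ with these exponents. This proves the claim; the second factor $p^{1-\delta}$ accounts for the passage from $v_\alpha$ to $1+2v_\alpha$ when $p=2$. By density,
\begin{equation}\label{eqcyclo}
\|\epsilon y\|\leq p^{(\delta-1)(m+2)+1}|y(x)|\qquad(y\in\cF^H,\ \epsilon(x)=1).
\end{equation}

$\bullet$ The union of the $\cF^{H_{K',\Delta}}$, for $K'/F$ finite Galois, is dense in $\cF$, as one sees modulo $p$. Let $y\in\cF^{H_{K',\Delta}}$. For $n$ large, the different of $K'_n/F_n$ divides $p$. Lifting dual bases, we get elements $\xi_j,\xi_j^*$ of the unit ball of $\cF^{H_{K',\Delta}}$ such that
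$$\Big\|p^\delta y-\sum_j\xi_j\Tr_{H/H_{K',\Delta}}(\xi_j^*y)\Big\|\leq p^{2-m}\|y\|.$$
So $\|y\|\leq p^\delta\max_j\|\Tr(\xi_j^*y)\|$, and (i) follows from \eqref{eqcyclo}.

Applying \eqref{eqcyclo} to powers shows that two points where $\epsilon=1$ agree on $\cF^H$. Their restrictions to each $\cF^{H_{K',\Delta}}$ are then conjugate under the finite group $H/H_{K',\Delta}$. By compactness the two points are conjugate under $H$. This gives (ii), and shows that $X/H$ is finite. So $|y|$ takes finitely many values when $y\in\cF^{H_{K',\Delta}}$, and (iii) follows by density.
\end{proof}

\begin{nota}
Let $(K',n)$ be admissible and $\alpha\in\Delta$. Choose $\gamma\in G_{K'_n,\alpha}$ lifting a generator of $\Gamma_{K'_n}$, and put $\Sigma=H_{K',\alpha}\cup\{\gamma\}$. For $a\geq1$, define $\eta_a$ on $\Sigma$ by $\eta_a(\gamma)=1+p^cZ^a$ and $\eta_a=1$ on $H_{K',\alpha}$.
\end{nota}

For $a\neq a'$ and $y\in\cF$, we have
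\begin{equation}\label{eqnoeigen}
|y|_X\leq p^{3\delta m}\sup_{g\in\Sigma}|\eta_a(g)g(y)-\eta_{a'}(g)y|_X.
\end{equation}
Indeed, let $\Sigma$ act on $C_\Delta\hot_F\cG$ through $C_\Delta$ only. By \eqref{eqgap} and \eqref{eqalmost}, the inequality then holds for $\|\cdot\|$, with the constant $p^{2c+1}$. The true action differs from this one by operators of norm $\leq\max(p^{-n},p^{2-m})<p^{-2c-1}$, so it satisfies the same inequality. Now apply proposition \ref{propgeneric} (i).

The next lemma is a quantitative version of the independence of characters. Let $\cS$ be a compact $G$-space. For a continuous map $\phi\colon\cS\to\cF$, put $(g\phi)(\ell)=g(\phi(g^{-1}\ell))$ and $|\phi|(x)=\sup_\ell|\phi(\ell)(x)|$. We view $\phi_1\wedge\dots\wedge\phi_j$ as the function on $\cS^j$ given by the determinants $\det(\phi_a(\ell_{a'}))$.

\begin{lemm}\label{lemmindep}
For each $d$ there is a constant $b$, depending only on $d$ and $\delta$, with the following property. Let $\phi_1,\dots,\phi_{d+1}$ satisfy $|\phi_a|\leq1$ on $X$, and $|\phi_a|\geq p^{-1}$ at a common point. Assume that, for some $\psi\colon\Sigma\to\ZZ_p^\times$, we have $|g\phi_a-\psi(g)\eta_a(g)\phi_a|<p^{-bm}$ on $X$ for all $g\in\Sigma$ and all $a$. Then $|\phi_1\wedge\dots\wedge\phi_{d+1}|\geq p^{-bm}$ at some point.
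\end{lemm}

\begin{proof}
Put $\lambda_1=p^{-1}$ and $\lambda_{j+1}=p^{-3\delta m-2}\lambda_j^2$, and choose $b$ such that $p^{-bm}\leq\lambda_{d+1}$. Let $\Omega_j\subset X$ be defined by the conditions $|\phi_a|\geq p^{-1}$ for all $a$, and $|\phi_1\wedge\dots\wedge\phi_{j'}|\geq\lambda_{j'}$ for all $j'\leq j$. This set is open, closed and stable under $\Sigma$, and $\Omega_1\neq\varnothing$. Suppose that $\Omega_j\neq\varnothing$ and $\Omega_{j+1}=\varnothing$ for some $j\leq d$.

Cut $\Omega_j$ into open and closed pieces, on each of which one determinant of $\phi_1,\dots,\phi_j$ has absolute value $\geq\lambda_j$. These pieces correspond to direct factors of $\cF$, in which that determinant is invertible (\cite[\S7.4 and Corollary 1.2.4]{Berk}). Cramer's rule gives $y_1,\dots,y_j\in\cF$, vanishing outside $\Omega_j$, such that on $\Omega_j$
$$|y_a|\leq\lambda_j^{-1}\quad\text{and}\quad\Big|\phi_{j+1}-\sum_{a\leq j}y_a\phi_a\Big|\leq\lambda_{j+1}/\lambda_j.$$
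Applying $g\in\Sigma$ and subtracting, we get $\big|\sum_a(\eta_a(g)g(y_a)-\eta_{j+1}(g)y_a)\phi_a\big|\leq\lambda_{j+1}/\lambda_j$. By Cramer's rule again, each coefficient is at most $\lambda_{j+1}/\lambda_j^2$. So $|y_a|_X\leq p^{-2}$ by \eqref{eqnoeigen}. Then $|\phi_{j+1}|\leq p^{-2}$ on $\Omega_j$, which is a contradiction.
\end{proof}

\subsection{An estimate for polar parts}

Let $W\neq0$ be a projective $B$-representation, written as the image of an idempotent matrix $\Pi$ on $B^d$. Let $g_0$ denote the action of $g\in G$ on coordinates. Extend the action of $g$ on $W$ to $B^d$ by $w\mapsto g(\Pi w)=U_gg_0(w)$. The map $U$ is continuous, $U_1=\Pi$ and $U_{gh}=U_gg_0(U_h)$. Let $i\geq0$ bound the pole orders of all the $U_g$.

Let $\cS=G\times\{1,\dots,d\}$, with $G$ acting by left translation. We identify $(h,j)\in\cS$ with the transform under $h$ of the $j$-th coordinate form of $W$, that is, with the $j$-th row of $h_0(U_{h^{-1}})$. Then
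\begin{equation}\label{eqforms}
\ell U_g=g_0(g^{-1}\ell)\qquad(\ell\in\cS,\ g\in G).
\end{equation}
Fix $\beta\in\Delta$. Among the nonzero minors of maximal size $d'\leq d$ of the matrix with rows $\cS$, choose one of minimal $t_\beta$-adic order. Let $\ell_1,\dots,\ell_{d'}$ be its rows. Cramer's rule, multiplied by a suitable monomial, gives $f\ell=\sum_ja_j(\ell)\ell_j$ for all $\ell\in\cS$. Here $f\in B^+\setminus t_\beta B^+$, and the $a_j\colon\cS\to B^+$ are continuous. Hence
\begin{equation}\label{eqCramer}
h(f)\,\ell=\sum_{j\leq d'}h\big(a_j(h^{-1}\ell)\big)\,(h\ell_j)\qquad(\ell\in\cS,\ h\in G).
\end{equation}

\begin{nota}
The entries of the $U_g$ and of the $\ell$, together with the $f$ and the $a_j(\ell)$ for all $\beta$, form a compact subset of $B$. For $x$ in this set, let $x^{(m)}$ be the sum of its terms of degree $<\tau(m)$. Here $\tau$ is nondecreasing and tends to infinity so slowly that $\|x^{(m)}\|_2\leq p^m$ for $m$ large. We only consider large $m$. Put $g^{(m)}=U_g^{(m)}g_0$ and $\nu(m)=p^{-(m-2)\tau(m)}$.

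We write $x\lesssim y$ when $x\leq p^{bm}y$ for a constant $b$ that \emph{does not depend on $m$, $K'$ or $n$}.
\end{nota}

We have $\|x^{(m)}\|_m\lesssim1$. Take an identity such as \eqref{eqforms} or \eqref{eqCramer}, and replace each $x$ by $x^{(m)}$. The error has only terms of degree $\geq\tau(m)-b$, and its norm $\|\cdot\|_2$ is $\lesssim1$. So its norm $\|\cdot\|_m$ is $\lesssim\nu(m)$. We say that the identity \emph{survives truncation}.

For a series $x$, let $\|x\|_{m,r}$ be the norm of the sum of the terms in which $t_\beta$ has exponent $\leq-r$. This is the distance from $x$ to a $G$-stable $B_m$-module. For $w\in B_m[1/t_\Delta]^d$, or more generally for $w\in B_m\langle Z^{\pm1}\rangle[1/t_\Delta]^d$, put
$$\mathsf{p}_r(w)=\sup_{\ell\in\cS}\|\ell^{(m)}w\|_{m,r}.$$

\begin{prop}\label{proppolar}
Let $w\in t_\Delta^{-7i}B_m\langle Z^{\pm1}\rangle^d$ and $\psi\colon\Sigma\to\ZZ_p^\times$. Then, uniformly in $w$ and $\psi$,
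$$\mathsf{p}_{i+1}(w)\lesssim\nu(m)\|w\|_m+\sup_{g\in\Sigma}\mathsf{p}_{i+1}\big(g^{(m)}w-\psi(g)\eta_1(g)w\big).$$
\end{prop}

\begin{proof}
We have $\mathsf{p}_r(w)=0$ for $r>8i$. Fix $r\geq i+1$, and let $\kappa$ be the sum of $\mathsf{p}_{r+1}(w)$ and of the right hand side. By descending induction, it is enough to show that $\mathsf{p}_r(w)\lesssim\kappa$.

Let $\phi(\ell)\in\cF$ be the coefficient of $u_\beta^{-r}$ in $\ell^{(m)}w$. We must show that $\sup_\ell\|\phi(\ell)\|\lesssim\kappa$. Taking the coefficient of $u_\beta^{-r}$ in a series $x$ is $B_m$-linear, and is equivariant up to the twist by $\chi_\beta^{-r}$, modulo errors controlled by $\|x\|_{m,r+1}$. So the truncations of \eqref{eqforms} and \eqref{eqCramer} give
\begin{equation}\label{eqphi}
\|g\phi-\chi_\beta(g)^r\psi(g)\eta_1(g)\phi\|\lesssim\kappa,\qquad
\Big\|h(\bar f)\phi(\ell)-\sum_{j\leq d'}\bar a_j\,\phi(h\ell_j)\Big\|\lesssim\kappa
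\end{equation}
for $g\in\Sigma$, $h\in G$ and $\ell\in\cS$. Here $\bar f$ and $\bar a_j$ are the images in $\cF$ of $f^{(m)}$ and of $h(a_j(h^{-1}\ell)^{(m)})$. They do not involve $Z$.

The $\phi(\ell)$ are Laurent series in $Z$. Let $\phi_a$ be obtained from $\phi$ by substituting $Z^a$ for $Z$, for $1\leq a\leq d+1$. It satisfies \eqref{eqphi} with $\eta_a$ in place of $\eta_1$. Let $\lambda$ be the maximum on $X$ of the absolute values of all the coefficients of these Laurent series. We may assume $\phi\neq0$, and scale $w$ so that $p^{-1}\leq\lambda\leq1$. Then $|\phi_a|\leq1$ on $X$. At the Gauss extension in $Z$ of a point where the maximum is attained, all the $|\phi_a|$ equal $\lambda$. By proposition \ref{propgeneric} (i) we have $\|\phi(\ell)\|\lesssim1$. It remains to show that $1\lesssim\kappa$.

As $f\notin t_\beta B^+$, we have $1\lesssim\|\bar f\|$. By proposition \ref{propgeneric} (i) and (ii), for each $x\in X$ there is $h\in G$ with $1\lesssim|h(\bar f)(x)|$. By the second inequality in \eqref{eqphi}, the matrix $(\phi_a(\ell)(x))_{a,\ell}$ is then at distance $\lesssim\kappa$ from a matrix of rank $\leq d$. So $|\phi_1\wedge\dots\wedge\phi_{d+1}|\lesssim\kappa$ on $X$. Together with the first inequality in \eqref{eqphi}, lemma \ref{lemmindep} gives $1\lesssim\kappa$.
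\end{proof}

\subsection{Construction of the resolvent}

Compact subsets of $B$ are metrizable. So there is a closed subgroup $N\subset H_F$, normal in $G_F$ and with metrizable quotient, such that $N^\Delta$ fixes the entries of the $U_g$ and $U_h=\Pi$ for $h\in N^\Delta$. We take $s$ compatible with $N$, and only consider fields $K'$ fixed by $N$. Then $B^{N^\Delta}$ consists of the series with coefficients in $C_\Delta^{N^\Delta}$, as one sees on terms of lowest degree.

Put $\mathbf{V}=C_\Delta^{N^\Delta}\langle Z^{\pm1}\rangle^d$, and let $\mathbf{M}$ be the space of series of finite pole order with coefficients in $\mathbf{V}$. We omit $s$ from the notation. An \emph{operator of pole order $\leq r$} is an $F\langle Z^{\pm1}\rangle$-linear endomorphism of $\mathbf{M}$ given termwise by
$$Q(vt^\ul)=\sum_{j_\alpha\geq-r}Q_{\uj,\ul}(v)\,t^{\ul+\uj},\qquad\text{with }\|Q_\uj\|:=\sup_\ul\|Q_{\uj,\ul}\|<\infty.$$
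The norm $\|Q\|_m=\sup_\uj\|Q_\uj\|p^{-m|\uj|}$ is submultiplicative, and $\|Q\|_{2m}\leq p^{r\delta m}\|Q\|_m$.

We write $g$ for the operator $U_gg_0$. Put $z=1+p^cZ$. With the measure of lemma \ref{lemmmeasure} in the factor $\alpha$, define
$$e=\int_{H'}h\,d\mu(h)\qquad\text{and}\qquad\cT=(\gamma-z)e+1-e.$$
Then $e$ is a projector onto the vectors fixed by all $h\in H'$. Since $\gamma$ normalizes $H'$, we have
\begin{equation}\label{eqfactor}
h-1=(h-1)\cT\quad(h\in H'),\qquad\gamma-z=\big(e+(\gamma-z)(1-e)\big)\cT.
\end{equation}
For the neutral element $h$, the first identity reads $\Pi-1=(\Pi-1)\cT$. Define $e^{(m)}$ and $\cT^{(m)}$ by replacing each $U_g$ with $U_g^{(m)}$. They have pole order $\leq2i$ and norm $\lesssim1$. Identities between these operators survive truncation, for the same reason as above.

\begin{prop}\label{propresolvent}
For all admissible $(K',n)$ with $K'$ large enough, and all $\alpha$, the operator $\cT$ has an inverse of pole order $\leq i$. Each $\|(\cT^{-1})_\uj\|$ is bounded independently of $(K',n)$.
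\end{prop}

\begin{proof}
Put $a=i\delta+2$. By an approximate inverse at scale $m$ we mean an operator $Q$ of pole order $\leq i$ with $\|Q\|_m\leq p^{am}$. Its error is the larger of $\|1-\cT^{(m)}Q\|_m$ and $\|1-Q\cT^{(m)}\|_m$.

$\bullet$ \emph{For a given $m$ and for $K'$ large, there is an approximate inverse with error $\lesssim\nu(m)$.} Let $\cT_0$ be the operator $\cT$ of the trivial representation $B^d$. It has no poles, and $\|\cT_0\|_2\leq p$. By \eqref{eqgap}, its term of degree $0$ has an inverse of norm $\leq p^{2c+1}$. So $\cT_0$ is invertible, with $\|\cT_0^{-1}\|_m\leq p^{2c+1}$.

For $K'$ large and $g\in G_{K',\Delta}$, both $U_g^{(m)}$ and $g_0(\Pi^{(m)})$ are within $\nu(m)$ of $\Pi^{(m)}$. Up to errors $\lesssim\nu(m)$, the operator $\Pi^{(m)}$ is then an idempotent commuting with $\cT_0^{\pm1}$, and $\cT^{(m)}=\Pi^{(m)}\cT_0+1-\Pi^{(m)}$. We take $Q=\Pi^{(m)}\cT_0^{-1}+1-\Pi^{(m)}$.

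$\bullet$ \emph{Passage from scale $m$ to scale $2m$.} Let $Q$ have error $\rho$ at scale $m$. In this step all norms and truncations are taken at scale $2m$. Put $D=1-\cT^{(2m)}Q$ and $D'=1-Q\cT^{(2m)}$. Their norms are $\lesssim\rho+\nu(m)$, and we assume that they are $\leq1$. The operator $Q'=Q(1+D+D^2)$ has pole order $\leq7i$ and norm $\leq p^{(a+i\delta)m}\leq p^{2am}$. It satisfies
$$1-\cT^{(2m)}Q'=D^3,\qquad1-Q'\cT^{(2m)}=D'^3.$$
Let $Q''$ be obtained from $Q'$ by deleting the $Q'_\uj$ with some $j_\beta<-i$. Put $\kappa=\rho^3+\nu(m)$. We claim that $\|Q'-Q''\|\lesssim\kappa$.

Fix $\beta$, $\ul$ and $v\in\mathbf{V}$ of norm $\leq1$, and put $w=t^{-\ul}Q'(vt^\ul)$. This series converges at scale $2m$, since $\|Q'\|_m<\infty$. Conjugation by $t^\ul$ fixes $e$, and multiplies each $g\in\Sigma$ by an element $\psi(g)^{-1}$ of $\ZZ_p^\times$. The conjugate of $\cT^{(2m)}$ sends $w$ to $v$, up to an error $\lesssim\kappa$, and $\mathsf{p}_{i+1}(v)=0$. By \eqref{eqforms}, each of the operators $S=g^{(2m)}$ and $S=e^{(2m)}$ satisfies $\mathsf{p}_{i+1}(Sy)\lesssim\mathsf{p}_{i+1}(y)+\nu(m)\|y\|$. So \eqref{eqfactor} gives
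$$\mathsf{p}_{i+1}\big(g^{(2m)}w-\psi(g)\eta_1(g)w\big)\lesssim\kappa\qquad(g\in\Sigma),$$
and $\mathsf{p}_{i+1}(w)\lesssim\kappa$ by proposition \ref{proppolar}. The rows of $\Pi$ belong to $\cS$, so $\|\Pi^{(2m)}w\|_{2m,i+1}\lesssim\kappa$. By \eqref{eqfactor} again, $(1-\Pi^{(2m)})w$ is at distance $\lesssim\kappa$ from $(1-\Pi^{(2m)})v$, which has pole order $\leq i$. Hence $\|w\|_{2m,i+1}\lesssim\kappa$. This holds for every $\beta$, which proves the claim.

Thus $Q''$ is an approximate inverse at scale $2m$, with error $\lesssim\rho^3+\nu(m)$, and $\|Q''-Q\|\lesssim\rho+\nu(m)$.

$\bullet$ Let $b\geq1$ exceed all the constants above, with sums replaced by maxima. Write $\nu(m)=p^{-\tau'(m)m}$, so that $\tau'(m)\to\infty$. Choose first $m_0$ such that $\tau'(m)\geq10b$ for $m\geq m_0$, and then $K'$ as in the first step for $m_0$. For $m=2^jm_0$ we obtain approximate inverses $Q_m$ with errors $\leq p^{-e_mm}$, where
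$$e_{m_0}=9b,\qquad e_{2m}=\tfrac12\big(\min(3e_m,\tau'(m))-b\big).$$
Indeed $e_m\geq2b$ throughout, so the assumption on $D$ and $D'$ holds. Moreover $e_m\to\infty$. Hence, for each $\uj$, the coefficients $(Q_m)_\uj$ form a Cauchy sequence, with bounds independent of $(K',n)$. The limit is the inverse of $\cT$.
\end{proof}

\subsection{Decompletion}

\begin{prop}\label{proplattice}
There is a finitely presented $B^+$-representation $W^+$ such that $W\simeq W^+[1/t_\Delta]$.
\end{prop}

\begin{proof}
Write $\gamma_\alpha$ for the element $\gamma$ of the factor $\alpha$, and put $T_\alpha=(\gamma_\alpha-1)/p^c$. Let $\mathsf{D}_n(W)$ be the set of $w\in W^{H_{K',\Delta}}$ such that $T_\alpha^jw\to0$, with bounded pole order, for all $\alpha$. It is stable under $G$, because $\gamma_\alpha$ is central in $G/H_{K',\Delta}$. By the formula $T(xy)=T(x)y+xT(y)+p^cT(x)T(y)$, duality maps $\mathsf{D}_n(W)\times\mathsf{D}_n(W^\vee)$ to $\mathsf{D}_n(B)$, and $\mathsf{D}_n(W)$ is a $\mathsf{D}_n(B)$-module.

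Put $A^+=K'_{n,\Delta}[\![t_\alpha]\!]_{\alpha\in\Delta}$ and $A=A^+[1/t_\Delta]$. Then $\mathsf{D}_n(B)=A$. Indeed $A\subset\mathsf{D}_n(B)$, because $n>c$. Conversely, $T_\alpha$ expands norms on $\Ker(R_{n,\alpha})t^\uj$. So the coefficients of lowest degree of an element of $\mathsf{D}_n(B)$ lie in $K'_{n,\Delta}$, and we subtract them and iterate. In particular $B^G=F$, so $W$ has constant rank, say $d'$.

Take $K'$ large enough for proposition \ref{propresolvent} to apply to $W$ and $W^\vee$. For $w\in W^{H_{K',\Delta}}$, the vector $v=\cT^{-1}w$ is the unique solution of $ev=v$ and $(\gamma_\alpha-z)v=w$. By uniqueness, $v$ is fixed by $H_{K',\Delta}$, and $w\mapsto v$ commutes with all the $\gamma_\beta$. Write $v=-p^{-c}\sum v_jZ^j$, and put $\mathsf{R}_\alpha w=v_{-1}$. As $\gamma_\alpha-z=p^c(T_\alpha-Z)$, we have $T_\alpha^j\mathsf{R}_\alpha w=v_{-1-j}\to0$. So the product $\mathsf{R}$ of the $\mathsf{R}_\alpha$ takes its values in $\mathsf{D}_n(W)$. Moreover, $w-\mathsf{R}_\alpha w$ is the coefficient of $Z^0$ in $\cT^{-1}(\gamma_\alpha-1)w$. By the uniform bounds of proposition \ref{propresolvent}, $\mathsf{R}w\to w$ as $n\to\infty$.

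Some $d'\times d'$ determinant $\det(\ell_a(w_{a'}))$ is nonzero, where the $w_{a'}$ are columns and the $\ell_a$ are rows of $\Pi$. Apply the projectors $e$ of all the factors to these vectors, and then apply $\mathsf{R}$. The determinant stays nonzero if $K'$, and then $n$, is large enough. So the determinants formed from $\mathsf{D}_n(W)$ and $\mathsf{D}_n(W^\vee)$ generate a nonzero $G$-stable ideal $\mathfrak{a}$ of $A$. The ideal $\mathfrak{a}\cap A^+$ is $\gt$-adically closed and stable under the $\gamma_\alpha$, so it contains each term of each of its elements. Thus $\mathfrak{a}\cap K'_{n,\Delta}$ is a nonzero stable ideal, and $\mathfrak{a}=A$.

By Cramer's rule, there are then finitely many $w_j\in\mathsf{D}_n(W)$ and $\ell_j\in\mathsf{D}_n(W^\vee)$ such that $w=\sum\ell_j(w)w_j$ for all $w\in W$. Hence $B\otimes_A\mathsf{D}_n(W)\simeq W$, and the $\ell_j$ embed $\mathsf{D}_n(W)$ in a free $A$-module of finite rank. There the orbits of the $w_j$ have bounded pole order. As $A^+$ is noetherian, they generate a stable $A^+$-module $\Lambda$ of finite type. The action on $\Lambda$ is continuous by the Artin--Rees lemma, and we take $W^+=B^+\otimes_{A^+}\Lambda$.
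\end{proof}

We return to a general $K$. Let $\Xi$ be a set of representatives, containing $0$, of the closed points of $\mathbf{A}_F^\Delta$ modulo $\ZZ^\Delta$.

\begin{theo}\label{theopr}
For a $\BdR$-representation $W$ of $G_{K,\Delta}$, the following are equivalent:
\begin{itemize}
\item[(i)] $W$ is projective;
\item[(ii)] $W\simeq W^+[1/t_\Delta]$ for a finitely presented $\BdR^+$-representation $W^+$;
\item[(iii)] $W\simeq\BdR\otimes_EY$ for an $E$-representation $Y$ of $\Gamma_{K,\Delta}$ with weights in $\Xi$.
\end{itemize}
The representation $Y$ is unique and functorial in $W$. The functor
$$\Rep^{\mathsf{pr}}_{\BdR}(G_{K,\Delta})\to\Rep_{P'}(\Gamma_{K,\Delta}),\qquad W\mapsto W^{\fin}$$
is an exact equivalence of abelian tensor categories. Every projective representation of constant rank is free and regular.
\end{theo}

\begin{proof}
Let $M$ be a $P'$-representation. Multiplication by $t^\uj$ identifies $M_\mu$ with $M_{\mu+\uj}$. So, as in Fontaine's classification \cite{Font04}, $M=P'\otimes_EY$ with $Y=\bigoplus_{\mu\in\Xi}M_\mu$. By theorem \ref{theofp} we have $(B\otimes_EY)^{\fin}=M$. The same theorem shows that (ii) implies (iii), and lemma \ref{lemmnoeth} shows that (iii) implies (i) and (ii).

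Assume (i). The representation $W'$ of $G_{F,\Delta}$ induced by $W$ is projective, so it satisfies (ii) by proposition \ref{proplattice}. Restricting to $G_{K,\Delta}$, we get $W'=B\otimes_{P'}W'^{\fin}$, with $W'^{\fin}$ of finite type. This passes to the direct summand $W$, and gives (iii). Finally, if $W$ has constant rank, then $Y$ is free and $B^+\otimes_EY$ is a stable free lattice.
\end{proof}

\begin{rema}\label{remasharp}
For $\delta\geq2$ there are Hausdorff $B$-representations that are not projective. The maps $\pi_g$ lift to maps $B\to\mathsf{B}_{\mathrm{dR}}$. Let $J'$ be their common kernel. Applying the theorem of Fresnel and de Mathan to the successive powers of $t$, we can lift the element $y$ of proposition \ref{propsharp} to $B^+$ so that $\pi_g(y)=\chi(g_2)/\chi(g_1)$ still holds. Then $t_2-yt_1$ is a nonzero element of $J'$. If $B/J'$ were projective, $J'$ would be generated by a stable ideal of $P'$, hence by $J'\cap E$. But $J'\cap E=0$.
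\end{rema}

\subsection{Application to de Rham representations}

For a projective $B$-representation $W$, put $\Ddif(W)=\ldR\otimes_{P'}W^{\fin}$, where $\ldR=\ldR^+[1/t_\Delta]$. It carries the integrable connection $\sum\nabla_\alpha\otimes dt_\alpha/t_\alpha$. For $W=B\otimes_{\QQ_p}V$, this is the module $\Ddif(V)$ of \cite{BCM}. In that case the equivalence of (i) and (ii) below is \cite[Proposition 5.18]{BCM}. The equivalence of (i) and (iii) is then the question raised in \cite{BCM}, and answered in \cite{PV} for finite extensions of $\QQ_p$.

\begin{coro}\label{corodR}
Let $W$ be any free $\BdR$-representation of rank $d$. Then $\Ddif(W)$ has a basis in which the $\nabla_\alpha$ have matrices with entries in $E$. The map $\BdR\otimes_{K_\Delta}W^{G_{K,\Delta}}\to W$ is injective, and the following are equivalent:
\begin{itemize}
\item[(i)] this map is bijective;
\item[(ii)] the connection on $\Ddif(W)$ is trivial;
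\item[(iii)] $W^{G_{K,\Delta}}$ is free of rank $d$ over $K_\Delta$.
\end{itemize}
\end{coro}

\begin{proof}
Let $Y$ be as in theorem \ref{theopr}. A basis of $Y$ gives the first assertion. Put $Y'=\bigcap_\alpha\Ker(\nabla_\alpha|Y)$. As $\Xi\cap\ZZ^\Delta=\{0\}$, the horizontal sections of $\Ddif(W)=\ldR\otimes_EY$ are the elements of $Y'$. The group $\Gamma_{K,\Delta}$ acts on $Y'$ with open stabilizers, so $Y'=E\otimes_{K_\Delta}W^{G_{K,\Delta}}$ by Galois descent. The quotient $Y/Y'$ is projective by lemma \ref{lemmnoeth}, which gives the injectivity. Each of the three conditions says that $Y/Y'=0$.
\end{proof}

\end{document}
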